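# Cluster varieties from Legendrian knots: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shende, Treumann, Williams and Zaslow showed that moduli of sheaves microsupported on an alternating Legendrian carry cluster structures, and that these moduli include positroid strata and wild character varieties. We give a shorter proof, based on two observations. First, the cohomology of a disc is an isotopy invariant, and for an alternating sheaf it is the Kasteleyn complex. This gives the mutation formula and Postnikov's boundary measurement without following a sheaf through any Reidemeister move. Second, positive braids can be made alternating because three rounding errors add up to less than 2.

## 1. The theorem

### Definitions

Let $\Sigma$ be a compact connected oriented surface and $\sigma\subset\Sigma$ a finite set. A *front* is a nonempty finite union of immersed co-oriented curves in $\Sigma\setminus\sigma$, transverse to $\partial\Sigma$, whose conormal lift $\Lambda\subset T^\infty\Sigma$ is embedded. An *isotopy* is a deformation through fronts, fixed near $\partial\Sigma$. In particular it is a Legendrian isotopy. Except during an isotopy, fronts have only transverse double points, called *crossings*.

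A *height* is an integer function $h$ on the complementary regions that drops by 1 when one crosses the front in the co-oriented direction. The front is *alternating* if it is given a height with $|h|\le1$ and $h(\sigma)=0$. Regions of height $1,0,-1$ are called *white, null, black*. The heights at a crossing are $m+1,m,m,m-1$, so each crossing joins a white quadrant to the opposite black quadrant. This restates [STWZ, Def. 4.1].

The *conjugate surface* $L$ consists of the white and black regions, joined by a half-twisted band at each crossing [GKe]. We orient it like $\Sigma$ on the black regions. When these regions are all discs, $L$ retracts onto a bipartite graph $\Gamma\subset\Sigma$.

A *face* is a null region that is a disc and misses $\sigma\cup\partial\Sigma$. Its counterclockwise boundary is a class in $H_1(L)$. The *seed* of $\Lambda$ is the lattice $H_1(L)$ with its intersection form and its face classes. *Mutation* at a face $e$ replaces $e$ by $-e$, and each other face $f$ by $f+\max(\langle f,e\rangle,0)\,e$. The associated *cluster $\mathcal X$-transformation* is
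$$X^\gamma\longmapsto X^\gamma(1+X^e)^{\langle e,\gamma\rangle}.$$

The *square move* $\Lambda\to\Lambda'$ takes place in a disc $D\subset\Sigma\setminus\sigma$. Four white regions $w_1,\dots,w_4$ of $D$ meet $\partial D$, in counterclockwise order. Write $b_i$ for a black triangle joined to $w_{i-1},w_i,w_{i+1}$, with indices mod 4. The black regions of $\Lambda$ in $D$ are $b_2,b_4$, and those of $\Lambda'$ are $b_1,b_3$. Both fronts have a central square face, and both are isotopic in $D$ to the same pattern $\#$.

Sheaves are constructible complexes with perfect stalks over a commutative ring $R$. Let $\mathrm{Sh}_\Lambda$ be the category of those with microsupport at infinity in $\Lambda$. The stack $\mathcal M_1(\Lambda,\sigma)$ parametrizes its objects that have microlocal rank one, vanish at $\sigma$, and have no negative self-extensions. An object of $\mathrm{Sh}_\Lambda$ is *alternating* if it vanishes on the null regions. We write $z^\gamma$ for the holonomy of a rank-one local system $z$ along $\gamma$.

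**Theorem** ([STWZ, Thms. 3.9, 4.16, 5.4, 5.13, 5.17 and Cor. 5.14]).

**(A) Charts.** *If $\Lambda$ is alternating, then $L$ embeds in $T^*\Sigma$ as an exact Lagrangian filling of $\Lambda$. The category of alternating sheaves is equivalent to that of local systems on $L$. This gives an open embedding $\mathrm{Loc}_1(L)\hookrightarrow\mathcal M_1(\Lambda,\sigma)$.*

**(B) Mutation.** *Let $\Lambda\to\Lambda'$ be a square move at $e$. A point $z$ of the first chart lies in the second exactly when $1-z^e$ is invertible. Its coordinates there are*
$$z'^{\gamma}=\pm z^{\tau\gamma}(1-z^e)^{\langle e,\tau\gamma\rangle},$$
*where $\tau:H_1(L')\to H_1(L)$ is an isometry carrying the seed of $\Lambda'$ to the mutated seed of $\Lambda$. Thus sequences of square moves give $\mathcal M_1(\Lambda,\sigma)$ a partial signed cluster $\mathcal X$-structure. If $\sigma\neq\emptyset$, they give an ordinary one. The same holds for framed moduli.*

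**(C) Braids.** *Let $\Sigma$ be closed and $\sigma\ne\emptyset$. Around each $\sigma_i\in\sigma$ place a positive $n$-strand braid $\beta_i$, co-oriented towards $\sigma_i$. If $\Sigma=S^2$ and $|\sigma|=1$, assume $\beta_1=\beta'\Delta^2$, with $\beta'$ positive and $\Delta$ the half twist. Then $\bigsqcup\beta_i$ is isotopic to an alternating front.*

**(D) Positroids.** *Each positroid stratum $\Pi_r$ is the framed moduli space of a front $\Lambda_r$ in the disc. The front of a reduced plabic graph is isotopic to a unique $\Lambda_r$, and every $r$ occurs. The resulting chart of $\Pi_r$ does not depend on the isotopy. After the edge weights are multiplied by fixed signs, it is Postnikov's boundary measurement map.*

The objects in (D) are defined in §6. Wild character varieties are the case of (C) in which the braids are Stokes diagrams [STWZ, §3.3].

Two conventions need comment. The exact sign in (B) is given by formula (3) below, which is what "signed" means here. Also, the assertion about seeds carries the usual convention that no other face borders two consecutive sides of the square [FPST, Rem. 7.3]. This is implicit in [STWZ], and §4 shows why it is needed. The rest of (B), namely the overlap criterion, the formula and the isometry, is proved without it.

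### Previous work and what is new

Besides the original proof [STWZ], there is the treatment of Goncharov and Kontsevich [GKo]. They work over skew fields, construct the equivalences attached to deformations of fronts explicitly, and also treat Stokes data for reductive groups. Casals and Li [CL] compare the charts with those of Legendrian weaves. For special families, longer arguments give full cluster algebra structures; see for example [CGGLSS].

Our contribution is the proof.

1. One invariant (Lemma 1) gives both (B) and the boundary measurement in (D). It replaces the computation of Reidemeister functors and the tracking of microstalks through them [STWZ, 2.8, 2.9, 5.8]. It also replaces the contractibility of the space of isotopies [STWZ, 5.3] and the induction over direct sums and projections of positroids [STWZ, 5.17].
2. One inequality gives (C). It replaces the polygon decomposition, the auxiliary links, the connected sums and the appeal to Thurston's theorem in [STWZ, 5.4].

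No derived algebraic geometry and no result of [STWZ] is used.

Several ingredients are borrowed. The gluing in (A), the filling, and the description of $\Pi_r$ by spans are streamlined from [STWZ]. Treumann, Williams and Zaslow [TWZ] obtained Kasteleyn operators from alternating sheaves on the torus. The linear elimination in §4 is that of vector-relation configurations [AGPR]. The fronts of §5 combine the Fock–Goncharov honeycomb [FG] with wiring diagrams, pieces that also appear in [STWZ, 5.5–5.7] and [GKo].

## 2. Background on sheaves

We use two standard facts. Extend a height $h$ to the front by taking the minimum of the adjacent values.

**(S1) Local structure** [STZ, Thm. 3.12]. A sheaf $F$ lies in $\mathrm{Sh}_\Lambda$ if and only if it is locally constant on each level set of $h$ and satisfies the *crossing condition* at each crossing. In coordinates where the two strands are $x=0$ and $y=0$, co-oriented by $dx$ and $dy$, this condition is
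$$R\Gamma_{\{x+y\ge0\}}(F)_0=0.$$
Equivalently, the square of generization maps between the four quadrants has acyclic total complex.

Generization maps go from lower to higher $h$. *Microlocal rank one* means that the cone of the map across each arc is an invertible module in degree 0.

**(S2) Isotopies** [GKS, Thm. 3.7, Prop. 3.12]. An isotopy $\Lambda\to\Lambda'$, with time $\theta\in I$, extends each $F\in\mathrm{Sh}_\Lambda$ to a sheaf $\mathbf F$ on $\Sigma\times I$. The microsupport of $\mathbf F$ contains no nonzero multiple of $d\theta$. Away from the support of the isotopy, $\mathbf F$ is pulled back from $\Sigma$. Taking the final slice $F'$ is an equivalence $\mathrm{Sh}_\Lambda\simeq\mathrm{Sh}_{\Lambda'}$ that preserves microlocal rank.

This equivalence is given by a kernel over $\mathbb Z$, so it commutes with base change. It is the identification of moduli spaces meant in the theorem.

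## 3. The cohomology of a disc, and the proof of (A)

Let $D\subset\Sigma$ be a closed disc with interior $D^\circ$, whose boundary is transverse to the front and contains no crossing. Every sheaf gives a triangle
$$R\Gamma_c(D^\circ,F)\to R\Gamma(D,F)\to R\Gamma(\partial D,F)\xrightarrow{\ \partial_F\ }R\Gamma_c(D^\circ,F)[1].$$

**Lemma 1.** *An isotopy supported in $D^\circ$ identifies the triangles of $F$ and $F'$, by the identity on $R\Gamma(\partial D,F)$.*

*Proof.* Let $Z$ be $D^\circ$, $D$ or $\partial D$. Restrict $\mathbf F$ to $Z\times I$ and extend by zero. Near $\partial D$ this sheaf is pulled back from $\Sigma$, so its microsupport still contains no nonzero multiple of $d\theta$. By the estimate for proper direct images [KS, Prop. 5.4.4], its direct image on $I$ is microsupported in the zero section, hence constant. So the triangles form a constant family over $I$. ∎

Now let $\Lambda$ be alternating. The set $W=\{h=1\}$ is open and $B=\{h=-1\}$ is closed. Call a sheaf *coloured* if it vanishes off $W\cup B$, and $\ell_W:=F|_W$ and $\ell_B:=F|_B[1]$ are locally constant. By (S1), the alternating sheaves are the coloured sheaves that satisfy the crossing conditions.

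**Lemma 2.**

(i) *Coloured sheaves are equivalent to triples $(\ell_W,\ell_B,(K_c))$, where $K_c$ is a map from the black stalk to the white stalk at the crossing $c$.*

(ii) *The crossing condition holds at $c$ if and only if $K_c$ is invertible.*

(iii) *Let $Z=D^\circ$ or $D$. Suppose the components $b$ of $Z\cap B$ are closed discs and the components $w$ of $Z\cap W$ are open discs. Then*
$$R\Gamma_c(Z,F)[2]=\mathrm{Cone}\Big(K:\bigoplus_b\ell_b\to\bigoplus_w\ell_w\Big),\qquad K=\sum_{c\in Z}K_c .$$

*Proof.* Let $j$ and $i$ be the inclusions of $W$ and $B$. A coloured sheaf is an extension $j_!\ell_W\to F\to i_*\ell_B[-1]$. Since $R\mathrm{Hom}(j_!\,\cdot\,,i_*\,\cdot\,)=0$, the category of such extensions is equivalent to the category of their connecting maps. By adjunction these are the maps
$$\ell_B\to i^!j_!\ell_W[2].$$
The target is supported on $B\cap\overline W$, the set of crossings. Its stalk at $c$ is $R\Gamma_c(\text{white quadrant},\ell_W)[2]$, which the orientation of $\Sigma$ identifies with the white stalk. This proves (i).

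The half-plane $\{x+y\ge0\}$ contains the black quadrant and meets $\overline W$ only at $c$. So $R\Gamma_{\{x+y\ge0\}}(F)_c=\mathrm{Cone}(K_c)[-2]$, which proves (ii).

For (iii), apply $R\Gamma_c(Z,\cdot)$ to the extension. The connecting map factors through the skyscraper sheaves at the crossings, where it is $K_c$ by definition. ∎

A white arc of $\partial D$, lying on a region $w$, contributes $\ell_w[-1]$ to $R\Gamma(\partial D,F)$. By naturality for $j_!j^*F\to F$, the map $\partial_F$ on this summand is the natural map
$$\ell_w=R\Gamma_c(w,F)[2]\to R\Gamma_c(D^\circ,F)[2].\tag{1}$$
This holds for every $F\in\mathrm{Sh}_\Lambda$, alternating or not.

**Proof of (A).** A triple with all $K_c$ invertible is the same as a local system on $L$, with $K_c$ the transport along the band at $c$. This gives the equivalence. The microstalks are the stalks of $\ell_W$ and $\ell_B$, so ranks correspond. Rank-one local systems have no negative self-extensions, so they give points of $\mathcal M_1(\Lambda,\sigma)$. Such a point is alternating exactly when finitely many perfect complexes are acyclic, one stalk for each null region. This is an open condition.

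For the filling, choose a smooth function $g$ that is positive inside the white and black regions, vanishes to first order along the front, and equals $xy$ near each crossing. Over these regions take the graph of $d(-2h\sqrt g)$. It is an exact Lagrangian that escapes to infinity along the co-orientation. Near a crossing its closure is the embedded band
$$(x,y;\xi_1,\xi_2)=(s/u,\ su;\ u,\ 1/u),\qquad u>0,$$
on which the primitive is the smooth function $2s$. So the closure is an exact embedding of $L$. ∎

The sheaf quantization of $L$ in the sense of [JT] vanishes off the projection of $L$, so it lands in this chart. We do not need this fact.

We record one more move. A *pinch* pushes the two sides of a white or black band through each other, creating a bigon of the other colour. It inserts a bivalent vertex in $\Gamma$.

**Lemma 3.** *A pinch maps chart onto chart, and multiplies the transport along the band by $-1$.*

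*Proof.* Every null region in the disc of the move meets $\partial D$, so $F$ is alternating if and only if $F'$ is. Let $t$ and $t'$ be the transports before and after the move. We compute the kernel of $\partial_F$ on $H^1(\partial D,F)$ by Lemma 2(iii). For a white band, using $Z=D^\circ$, it is the graph of $-t$ before and of $t'$ after. For a black band, using $Z=D$, it is the graph of $t$ before and of $-t'$ after. By Lemma 1, $t'=-t$. ∎

## 4. Proof of (B)

Let $F$ be the alternating sheaf of $z$, and $F'$ its image. Working locally on $\operatorname{Spec}R$, choose a generator of each $\ell_{w_i}$. Let $t_i\in R^\times$ be the transport from $w_i$ to $w_{i+1}$ through their common black neighbour. Then $z^e=t_1t_2t_3t_4$.

By Lemma 2(iii), $R\Gamma_c(D^\circ,F)[2]$ is the module $V$ with generators $v_1,\dots,v_4$ and relations
$$v_1+t_1v_2+t_1t_2v_3=0,\qquad v_3+t_3v_4+t_3t_4v_1=0.\tag{2}$$
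By Lemma 1 and (1), $F'$ has the same $V$ and the same $v_i$.

**The overlap.** The sheaf $F'$ vanishes on every component of $\{h=0\}$ except possibly the central square $Q$, because all the others reach outside $D^\circ$. The set $Q$ contains its two white sides but not its two black sides. So $Q\cong[0,1]\times(0,1)$, and $R\Gamma_c(Q,F')=F'_x[-1]$ for $x\in Q$.

Remove the open set $w_2\cup Q\cup w_4$ from $D^\circ$. What remains of $F'$ is a coloured sheaf on the two pairs $b_1\cup w_1$ and $b_3\cup w_3$. Each pair is joined by a single crossing, which does not touch $Q$. By Lemma 2(ii) and (iii), this sheaf has $R\Gamma_c=0$. Hence there is a triangle
$$R^2\xrightarrow{(v_2,v_4)}V\to F'_x[1].$$
So $F'$ is alternating exactly when $v_2,v_4$ is a basis of $V$. By (2), this holds exactly when
$$\det\begin{pmatrix}1&t_1t_2\\ t_3t_4&1\end{pmatrix}=1-z^e$$
is invertible.

**The transition map.** In that case Lemma 2(iii) applies to $F'$, and $b_1$ gives the relation $v_4+t_4'v_1+t_4't_1'v_2=0$. Every relation without $v_3$ is a multiple of the one obtained by eliminating $v_3$ from (2):
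$$-t_1t_2t_3\,v_4+(1-z^e)\,v_1+t_1v_2=0.$$
Compare coefficients, and argue in the same way for $b_3$. This gives
$$t_i'=t_i\,(1-z^e)^{-1}\quad(i=1,3),\qquad t_i'=t_i\,(1-z^{-e})\quad(i=2,4).$$
Outside $D$ the local system is unchanged.

Inside $D$, both $L$ and $L'$ thicken a square with four legs, and the move only swaps the colours of its corners. This identifies $H_1(L')$ with $H_1(L)$, and faces with faces. Let $\gamma_i$ be the coefficient of a cycle $\gamma$ on the side from corner $i$ to corner $i+1$. Put $p=\gamma_1+\gamma_3$ and $q=\gamma_2+\gamma_4$. We have shown that
$$z'^\gamma=z^\gamma\,(1-z^e)^{-p}\,(1-z^{-e})^{q}.\tag{3}$$

**The seed.** The intersection form of a ribbon graph is a sum over its vertices. A trivalent vertex with outflows $x_1,x_2,x_3$ in cyclic order contributes $\frac12x_1\wedge x_2$. So corner $i$ contributes $\frac12\gamma_{i-1}\wedge\gamma_i$ if it is black, and the negative of this if it is white. The square therefore contributes $\frac12p\wedge q$ for $L$ and $-\frac12p\wedge q$ for $L'$. The other contributions agree and vanish on $e$. Since $p(e)=q(e)=2$, we get $\langle e,\gamma\rangle=q-p$ on $L$.

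Put $\tau\gamma=\gamma-q(\gamma)e$. This involution sends $(p,q)$ to $(p-2q,-q)$, so it is an isometry $H_1(L')\to H_1(L)$. Formula (3) becomes
$$z'^\gamma=(-1)^{q}\,z^{\tau\gamma}(1-z^e)^{\langle e,\tau\gamma\rangle}.$$
We have $\tau e=-e$. Any other face $f$ has $p,q\le0$. So $\tau f=f-qe$ equals the mutated class $f+\max(p-q,0)e$ exactly when $pq=0$. This says that $f$ does not border two consecutive sides of the square.

**Removing the signs.** Suppose $\sigma\cup\partial\Sigma\ne\emptyset$. The face classes are then independent mod 2, since a relation would give a nonzero mod 2 cycle of dimension two in $\Sigma\setminus\sigma$. So we can choose $\kappa:H_1(L)\to\{\pm1\}$ with value $(-1)^{m+1}$ on each face with $2m$ corners. Square moves preserve the number of corners of each face, so the same $\kappa$ serves along any sequence of moves. Put $X^\gamma=\kappa(\gamma)z^\gamma$. As $\kappa(e)=-1$, formula (3) becomes
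$$X'^\gamma=X^\gamma(1+X^e)^{-p}(1+X^{-e})^q=X^{\tau\gamma}(1+X^e)^{\langle e,\tau\gamma\rangle}.$$
This is the ordinary cluster transformation.

Pinches may also be allowed between square moves. A pinch adds two corners to the face on each side, so $\kappa$ absorbs the sign in Lemma 3.

For framed moduli, take homology relative to the arcs along which the sheaf is trivialized. The argument is unchanged. ∎

## 5. Proof of (C)

We draw an isotopic front and check that $|h|<2$.

**The general case.** Unless $\Sigma=S^2$ and $|\sigma|\le2$, there is a triangulation with vertex set $\sigma$, with loops and multiple edges allowed. Give each triangle barycentric coordinates with $u_1+u_2+u_3=n$.

First smooth these coordinates across the edges. Near an edge, away from its ends, there are coordinates $(s,t)$ in which the three barycentric coordinates are $|s|$ and $(n-|s|\pm t)/2$. Fix a small $\varepsilon>0$. In the last two, replace $|s|$ by a smooth $\varepsilon$-close function that agrees with it outside the *strip* $|s|<\varepsilon$. The corners at $\sigma_i$ now glue to an immersed annulus
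$$A_i=S^1\times[\tfrac14,\,n-\tfrac14]\to\Sigma\setminus\sigma .$$
Its second coordinate $u$ is the barycentric coordinate of the corner. In the strips we use $s$ as its angular coordinate.

In $A_i$ draw the circles $u=\frac12,\frac32,\dots,n-\frac12$, co-oriented by $du$. Choose an edge leaving $\sigma_i$, and insert the crossings of $\beta_i$ in the half-strip to its left. Keep the strands graphs over $s$, and let the strands at levels $j\pm\frac12$ cross at level $j$. Different braids use different half-strips.

*This front is isotopic to $\bigsqcup\beta_i$.* Contract $u$ affinely towards $n-\frac14$ in each annulus. Strands in different sheets of the annuli never share a conormal ray. Outside the strips their conormals are distinct members of $\{du_1,du_2,du_3\}$. Inside a strip there are only two sheets, and their conormals have $dt$-components of opposite signs. Within one sheet the diagram changes by a diffeomorphism. So the contraction is an isotopy. It ends in $\{u>n-\frac13\}$, where the annuli are embedded and disjoint and encircle the points $\sigma_i$.

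*This front is alternating.* At a point of a triangle, let $N_\alpha\in\{0,\dots,n\}$ count the strands of corner $\alpha$ that lie below the point in the coordinate $u_\alpha$. Put
$$h=n-N_1-N_2-N_3=\sum_\alpha(u_\alpha-N_\alpha)+O(\varepsilon).$$
The definitions agree along each edge, where the opposite corner contributes 0. So $h$ is a height, and it vanishes on $\sigma$.

Where corner $\alpha$ is unbraided, $N_\alpha$ is the integer nearest to $u_\alpha$. So away from the braids each of the three errors $|u_\alpha-N_\alpha|$ is at most $\frac12$. In a braid, the $j$-th lowest strand stays in $j-1\le u\le j$, so that corner has error at most 1. There the other two errors are at most $\frac12$ and $\varepsilon$. In both cases
$$|h|\le\tfrac32+O(\varepsilon)<2.\tag{4}$$
A small perturbation makes the front generic and preserves (4). Since $h$ is an integer, $|h|\le1$.

**The sphere with two points.** Use the annulus $S^1\times[0,n]$ with the two coordinates $u$ and $n-u$, and put the two braids in disjoint sectors. The same argument applies.

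**The sphere with one point.** Here $\Sigma\setminus\sigma=\mathbb R^2$. For $1\le j\le n$, take the smoothed boundary of the $\rho$-neighbourhood of the segment $[-1,1]\times\{j-\frac12\}$, co-oriented outwards. Insert $\beta'$ in the $n$ top sides as above. For large $\rho$ this is the closure of $\beta'\Delta^2$, since any two of the curves cross once at each rounded end.

Shrink $\rho$ to $\varepsilon$, carrying the braid along. Distinct vertical translates of these convex curves never share a conormal ray. The only other strands that the braid meets are bottom sides, which are co-oriented downwards. So this is an isotopy.

At the end, $h\in\{0,1\}$ for $|x|>1$. For $|x|\le1$, $h$ is the number of bottom sides below the point minus the number of top strands below it. For $0\le y\le n$ these numbers are within $\frac12+\varepsilon$ and $1+\varepsilon$ of $y$, and otherwise they are equal. So (4) holds again. ∎

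## 6. Proof of (D)

### Definitions

A *cyclic rank matrix* is an array $r_{ab}=\dim\langle v_a,\dots,v_b\rangle$ that comes from an $n$-periodic sequence of nonzero vectors spanning $\mathbb C^k$. As in [STWZ], zero vectors are deleted without loss of generality. An $R$-point of the stratum $\Pi_r\subset\mathrm{Gr}(k,n)$ is a projective module $V$ of rank $k$ with generators $v_i$, $i\in\mathbb Z/n$, such that each $\langle v_a,\dots,v_b\rangle$ is a direct summand of rank $r_{ab}$.

Identify a collar of $\partial D$ with
$$\{(x,y):\tfrac12\le y-x\le n+1\}/\mathbb Z(n,n),$$
where $\partial D$ is $y-x=\frac12$. On the cell where the integers between $x$ and $y$ are $a,\dots,b$, put $h=r_{ab}$. Put $h=0$ where there are no such integers, and $h=k$ off the collar. The front $\Lambda_r$ is the jump locus of $h$, with corners rounded and with height $h$.

The circle $\partial D$ has $n$ arcs of height 1, separated by arcs of height 0. A *framed* sheaf is trivialized on the former and vanishes on the latter. The *rays* $x+y=\text{const}$, continued to the centre of $D$, run inwards, and $h$ is nondecreasing along them.

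A front in $D$ is *reduced* if its strands are simple arcs, and any two common points of two strands occur in opposite orders along them. Here strands are oriented using their co-orientations. A *reduced plabic graph* is the graph of a reduced alternating front whose black regions avoid $\partial D$.

### The stratum

Let $F$ be a framed sheaf of microlocal rank one on $\Lambda_r$, and let $V$ be its central stalk. Moving inwards along a ray, each strand extends the stalk by an invertible module. So all stalks are projective modules of rank $h$ in degree 0, and the generization maps are split injections. They embed $F$ in the constant sheaf $V_D$. Let $V_{ab}\subset V$ be the stalk on the cell $a,\dots,b$. The framing gives generators $v_a$ of $V_{aa}$.

For $a<b$ we have $V_{ab}=V_{a+1,b}+V_{a,b-1}$. This is clear if either summand has rank $r_{ab}$. Otherwise $r_{a+1,b-1}=r_{ab}-2$, so the point $(a,b)$ is a crossing, and the crossing condition gives the equality. By induction $V_{ab}=\langle v_a,\dots,v_b\rangle$. Thus $(V,v_i)$ is a point of $\Pi_r$, and it determines $F$.

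Conversely, the spans of a point of $\Pi_r$ define a subsheaf of $V_D$ with invertible quotients across the strands. At a crossing, the map $V_{a+1,b}/V_{a+1,b-1}\to V_{ab}/V_{a,b-1}$ is a surjection of invertible modules. It is therefore an isomorphism, which is the crossing condition. Hence $\mathcal M_1^{fr}(\Lambda_r)\cong\Pi_r$.

This isomorphism has an intrinsic description. The quotient $V_D/F$ vanishes near the centre. On each ray in $D^\circ$ it is an iterated extension of constant sheaves on half-open intervals, and these have $R\Gamma_c=0$. Integrating along the rays gives $R\Gamma_c(D^\circ,V_D/F)=0$, so $R\Gamma_c(D^\circ,F)[2]=V$. By naturality for $F\subset V_D$, the map $\partial_F$ sends the $i$-th basis vector to $v_i$. So the isomorphism is
$$F\longmapsto\big(\partial_F:R^n\to H^2_c(D^\circ,F)\big).\tag{5}$$

### Existence of the isotopy

The strands of $\Lambda_r$ are hooks. The $a$-th hook runs along $x=a$ to the point $(a,\pi(a))$, and returns to $\partial D$ along $y=\pi(a)$. Here
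$$\pi(a)=\min\{b>a:r_{ab}=r_{a+1,b}\}\le a+n.$$
Each hook is simple. Each crossing lies on the first leg of one hook and the second leg of another, and two such legs meet at most once. So $\Lambda_r$ is reduced.

We use three classical combinatorial facts.

- The map $r\mapsto\pi\bmod n$ is a bijection onto the permutations of $\mathbb Z/n$, as $k$ varies [KLS, §3].
- Every permutation is the strand permutation of a reduced plabic graph [Po, §14], [Th].
- Any generic system of simple arcs in a disc can be straightened to chords, keeping its endpoints, by Reidemeister III moves and deletions of empty bigons (Steinitz, Ringel; see [CIM]).

These moves preserve reducedness. In a reduced front the two sides of a bigon are oppositely oriented, so deleting it is an isotopy. Hence reduced fronts with the same strand permutation are isotopic. This gives the existence and uniqueness claims in (D).

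### The chart

Let $F$ be a framed alternating sheaf of rank one for a reduced plabic graph $\Gamma$. By Lemma 1 and (5), its image in $\Pi_r$ under *any* isotopy is $\partial_F$. Pinches change only signs (Lemma 3), and bivalent vertices do not affect Postnikov's map. So we may assume that each white boundary arc has its own white vertex. By Lemma 2(iii) and (1), the image of $F$ is
$$R^n\to\operatorname{coker}\big(K:R^{\,\text{black}}\to R^{\,\text{white}}\big).$$
The cone of $K$ is a projective module in degree 0, so $K$ is split injective. Up to a common unit, the Plücker coordinate $\Delta_J$ is therefore $(-1)^{\sum_{j\in J}j}$ times the minor of $K$ that omits the boundary rows $J$.

Kasteleyn's theorem for a disc [Sp, Thm. 2] gives edge signs, independent of $J$, after which every matching contributes positively to every such minor. Absorb the factor $(-1)^j$ into the signs of the edges at boundary vertex $j$, and call the resulting signs $\eta_c$. Then, up to a common unit,
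$$\Delta_J=\sum_M\ \prod_{c\in M}\eta_cK_c,$$
where $M$ runs over the matchings whose set of uncovered vertices is $J$.

This is Postnikov's boundary measurement with weights $\eta_cK_c$. To obtain the flow formula [Ta] used in [STWZ], fix one matching $M_0$. Orient its edges from black to white and invert their weights, and orient all other edges from white to black. Then $M\mapsto M\mathbin\triangle M_0$ is a bijection from matchings to flows, and it divides each weight by that of $M_0$. ∎

## References

[AGPR] N. Affolter, M. Glick, P. Pylyavskyy, S. Ramassamy, *Vector-relation configurations and plabic graphs*, arXiv:1908.06959.

[CGGLSS] R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen, J. Simental, *Cluster structures on braid varieties*, J. Amer. Math. Soc. 38 (2025).

[CIM] E. Curtis, D. Ingerman, J. Morrow, *Circular planar graphs and resistor networks*, Linear Algebra Appl. 283 (1998).

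[CL] R. Casals, W. Li, *Conjugate fillings and Legendrian weaves*, arXiv:2210.02039.

[FG] V. Fock, A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS 103 (2006).

[FPST] S. Fomin, P. Pylyavskyy, E. Shustin, D. Thurston, *Morsifications and mutations*, arXiv:1711.10598.

[GKe] A. Goncharov, R. Kenyon, *Dimers and cluster integrable systems*, Ann. Sci. Éc. Norm. Supér. 46 (2013).

[GKo] A. Goncharov, M. Kontsevich, *Spectral description of non-commutative local systems on surfaces and non-commutative cluster varieties*, arXiv:2108.04168. See also *Non-commutative cluster Lagrangians*, arXiv:2601.07538.

[GKS] S. Guillermou, M. Kashiwara, P. Schapira, *Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems*, Duke Math. J. 161 (2012).

[JT] X. Jin, D. Treumann, *Brane structures in microlocal sheaf theory*, arXiv:1704.04291.

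[KLS] A. Knutson, T. Lam, D. Speyer, *Positroid varieties: juggling and geometry*, Compos. Math. 149 (2013).

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[Po] A. Postnikov, *Total positivity, Grassmannians, and networks*, arXiv:math/0609764.

[Sp] D. Speyer, *Variations on a theme of Kasteleyn, with application to the totally nonnegative Grassmannian*, arXiv:1510.03501.

[STWZ] V. Shende, D. Treumann, H. Williams, E. Zaslow, *Cluster varieties from Legendrian knots*, Duke Math. J. 168 (2019), 2801–2871; arXiv:1512.08942.

[STZ] V. Shende, D. Treumann, E. Zaslow, *Legendrian knots and constructible sheaves*, Invent. Math. 207 (2017).

[Ta] K. Talaska, *A formula for Plücker coordinates associated with a planar network*, Int. Math. Res. Not. (2008).

[Th] D. Thurston, *From dominoes to hexagons*, arXiv:math/0405482.

[TWZ] D. Treumann, H. Williams, E. Zaslow, *Kasteleyn operators from mirror symmetry*, arXiv:1810.05985.
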